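\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\WH}{W\! H}
\newcommand{\md}[1]{{#1\,\mathrm{mod}\,d}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sh}[1]{\underline{#1}}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Colourings and sub-posets of Dowling lattices]
{Colourings and the homology of sub-posets of Dowling lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
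We give an elementary proof of Henderson's formulae for the characters of
wreath products on the homology and Whitney homology of the $1$ mod $d$
and $0$ mod $d$ sub-posets of the Dowling lattices. All of them come from
one M\"obius function identity and one count of colourings.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a finite group. The Dowling lattice $Q_n(G)$ is a lattice of
$G$-invariant set partitions, on which the wreath product $G\wr S_n$ acts.
Congruence conditions on the sizes of the parts single out sub-posets
$Q_n^{\md1}(G)$ and $Q_n^{\md0}(G)$. Henderson \cite{henderson} proved that
these are Cohen--Macaulay, and found the characters of $G\wr S_n$ on their
top homology and their Whitney homology. His results extend those of
Calderbank, Hanlon, and Robinson \cite{chr} on partition lattices, and were
motivated by the work of Rains on real De Concini--Procesi models (see
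\cite{rains}).

The proof in \cite{henderson} rests on a theory of tensor species for
wreath products. Its substitution theorem, needed in both a super and a
graded version, is established in \cite{hendersonwreath} by means of
polynomial functors. The top homology is found by combining this theory
with Sundaram's method \cite{sundaram}. The Whitney homology requires a
second argument, which decomposes the lower intervals and uses two
equivariant K\"unneth formulae and the results of \cite{chr}.

Our purpose is to prove the same theorems, for all $G$ and $d$, without any
of these tools. The characteristic polynomials $\chi(u)$ of the upper
intervals of a pure bounded poset of length $\ell$ add up to $u^\ell$. We
apply this to the elements fixed by a given $w\in G\wr S_n$, and sum over
$w$ by counting colourings cycle by cycle. For each family of posets the
result is one linear equation. Its solution gives all the Whitney homology,
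and at $u=0$ it gives the top homology. The structure of the lower
intervals is never needed. Apart from Dowling's theorem that $Q_n(G)$ is a
geometric lattice, we use only the sizes of the conjugacy classes of
$G\wr S_n$, the Mayer--Vietoris sequence, the Hopf trace formula, and
elementary properties of M\"obius functions and formal power series.

Several of the ideas have earlier sources. Computing traces on fixed-point
posets is the method of \cite{stanley,hanlon,chr}. The identity for
characteristic polynomials is classical, and equivariant forms of it appear
in \cite[Lemma 2.5]{gpy} and \cite[Section 3]{proudfoot}. A geometric form
underlies Getzler's treatment of configuration spaces \cite{getzler},
adapted to cyclic $G$ in the last section of \cite{hendersonwreath}. The
description of the upper intervals is Henderson's. Our counting lemma is a
special case of his substitution theorem, and its non-equivariant version
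is contained in the compositional formula of Ehrenborg and Readdy
\cite{er}. We prove it directly, in the manner of de Bruijn
\cite{debruijn}.

In Section 1 we show that the posets are Cohen--Macaulay. We verify the
same order-theoretic conditions as \cite{henderson}, but two cases replace
six for the first family, and a single exchange argument settles the
second. Section 2 states the character formulae, Section 3 contains the
counting lemma, and Section 4 gives the proofs. In Section 5 we read off
the Whitney homology, and indicate how the formulae for the other
sub-posets in \cite{henderson} follow.

\section{The sub-posets and the Cohen--Macaulay property}

Write $\N=\{0,1,2,\dots\}$. For $n\in\N$ let $X_n=G\times\{1,\dots,n\}$,
with $G$ acting by left multiplication, and let $W_n=G\wr S_n$ be the group
of automorphisms of this $G$-set. Let $X_n^+=X_n\sqcup\{0\}$, where $0$ is
fixed by both groups.

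\begin{definition}
The \textbf{Dowling lattice} $Q_n=Q_n(G)$ consists of the $G$-invariant set
partitions of $X_n^+$ in which $G$ permutes freely the parts not containing
$0$. It is ordered by refinement.
\end{definition}

For $x\in Q_n$ we call the part containing $0$ the \textbf{zero part}, and
let $m(x)$ be the number of $G$-orbits of nonzero parts. We write
$\xi\sim_x\eta$ if $\xi$ and $\eta$ lie in the same part. By
\cite{dowling}, $Q_n$ is a geometric lattice with rank function
$\rho(x)=n-m(x)$. In particular $\rho(x\vee y)\leq\rho(x)+\rho(y)$.
Identifying the set of parts of $x$ with $X_{m(x)}^+$ gives an isomorphism
\begin{equation}\label{upper}
[x,\ho]\cong Q_{m(x)}.
\end{equation}

For distinct $\xi,\eta\in X_n^+$, let $\langle\xi,\eta\rangle$ be the least
element of $Q_n$ in which they lie in the same part. If they belong to
different $G$-orbits of $X_n$, its non-singleton parts are the pairs
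$\{g\xi,g\eta\}$. Otherwise its only non-singleton part is
$\{0\}\cup G\xi\cup G\eta$. In either case it is an atom.

Each $x\in Q_n$ induces a partition $\sh{x}$ of $X_n^+/G=\{0,1,\dots,n\}$,
whose $m(x)+1$ parts we call the \textbf{blocks} of $x$. A nonzero part
maps bijectively onto its block. The map $x\mapsto\sh{x}$ to the partition
lattice preserves order and rank, and
\begin{equation}\label{lift}
\text{it sends every interval $[x,y]$ onto $[\sh{x},\sh{y}]$.}
\end{equation}
Indeed, if two blocks of $x$ lie in one block of $y$, choose
$\xi\sim_y\eta$ lying over them. Then $x\vee\langle\xi,\eta\rangle\leq y$
covers $x$, so it merges these two blocks and no others. Now iterate.

\begin{definition}
For $A\subseteq\N\setminus\{0\}$ and $B\subseteq\N$, let $Q_n^{A,B}$ be the
set of $x\in Q_n$ such that the size of each nonzero part belongs to $A$,
and the number of $G$-orbits of $X_n$ in the zero part belongs to $B$. Put
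\begin{align*}
Q_n^{\md1}&=Q_n^{1+d\N,\,d\N}\cup\{\ho\} &&(d\geq1),\\
Q_n^{\md0}&=Q_n^{d+d\N,\,\N}\cup\{\hz\} &&(d\geq2).
\end{align*}
\end{definition}

For $d\geq 2$ these are the posets of \cite{henderson}, where $x$ is
written $(J,\pi)$, with $J\cup\{0\}$ the zero part and $\pi$ the set of
nonzero parts. For $d=1$ the first poset is $Q_n$ itself.

All homology has rational coefficients. A pure bounded poset $P$, of length
$\ell(P)$, is \textbf{Cohen--Macaulay} if for all $x<y$ the order complex
of the open interval $(x,y)$ has reduced homology only in degree
$\rk(y)-\rk(x)-2$. It is \textbf{totally semimodular} if any two distinct
atoms of a closed interval have a common cover in that interval. Call a
nonempty sequence $a_1,\dots,a_k$ of distinct atoms \textbf{admissible} if,
whenever $a_i,a_j\leq y$ with $i<j$, some $z\leq y$ covers both $a_j$ and
an earlier member of the sequence. In a totally semimodular poset this
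condition is automatic.

The next lemma is a case of the criterion of Bj\"orner and Wachs \cite{bw},
which also yields shellability. It has a short direct proof in the style of
Folkman \cite{folkman}.

\begin{lemma}\label{cm}
Let $P$ be a pure bounded poset such that $[a,\ho]$ is totally semimodular
for each atom $a$. If the atoms can be listed in an admissible sequence,
then $P$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
The hypotheses pass to closed intervals. So it suffices to show that if
$\ell=\ell(P)\geq1$ and $a_1,\dots,a_k$ is any admissible sequence, then
$U_k=\bigcup_{i\leq k}[a_i,\ho)$ has reduced homology only in degree
$\ell-2$. We use induction on $\ell$ and then on $k$. If $\ell=1$ then
$U_k$ is empty, as required. If $\ell\geq2$ then $[a_k,\ho)$ is a cone,
which settles $k=1$. For $k\geq2$, admissibility gives
\[
U_{k-1}\cap[a_k,\ho)=\bigcup_z\,[z,\ho),
\]
where $z$ runs over the nonempty set of common covers of $a_k$ and an
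earlier $a_i$. These are atoms of the totally semimodular poset
$[a_k,\ho]$, so the intersection has reduced homology only in degree
$\ell-3$. The Mayer--Vietoris sequence completes the induction.
\end{proof}

\begin{proposition}\label{oneprop}
The poset $Q_n^{\md1}$ is pure of length $\lceil n/d\rceil$ and totally
semimodular, hence Cohen--Macaulay. The isomorphism \eqref{upper}
identifies its interval $[x,\ho]$ with $Q_{m(x)}^{\md1}$.
\end{proposition}

\begin{proof}
An element other than $\ho$ lies in $Q_n^{\md1}$ exactly when all its
blocks have size $\equiv1$ mod $d$. A union of $k$ such blocks has size
$\equiv k$, which proves the last assertion.

Call an element \textbf{simple} if it has exactly one non-singleton block,
its \textbf{support}. If $n\leq d$, the poset is $\{\hz,\ho\}$. If $n>d$,
each of its elements $y>\hz$ has a block of size at least $d+1$, so by
\eqref{lift} its atoms are the simple elements with $\rho=d$. The interval
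above each atom is a copy of $Q_{n-d}^{\md1}$, so purity and the length
follow by induction.

For total semimodularity it now suffices to find a common cover $z\leq y$
of two distinct atoms $a,b\leq y$. If $n\leq2d$, take $z=y=\ho$. Suppose
that $n>2d$, and let $c=a\vee b$ in $Q_n$, so that $c\leq y$ and
$d<\rho(c)\leq2d$. We need an element $z$ of $Q_n^{\md1}$ with
$c\leq z\leq y$ and $\rho(z)=2d$.

If the supports of $a$ and $b$ are disjoint, then $\sh{a}\vee\sh{b}$
already has rank $2d$. It therefore equals $\sh{c}$, and we take $z=c$.

If the supports meet, they lie in one block of $c$. Every $i\neq0$ outside
them remains a singleton, so $c$ is simple. The block of $y$ containing its
support has more than $d+1$ elements, hence at least $2d+1$. By
\eqref{lift} there is a simple $z\in[c,y]$ whose support has exactly $2d+1$
elements.
\end{proof}

The ordering in the next proof is a variant of Henderson's, which was
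modelled on \cite[Exercise 4.3.6]{wachs}. Our words have letters in $X_n$
rather than in $\{1,\dots,n\}$, and this lets us treat the zero part
together with the others.

\begin{proposition}\label{zeroprop}
For $n\geq1$, the poset $Q_n^{\md0}$ is pure of length
$\lfloor n/d\rfloor+1$ and Cohen--Macaulay. For $x\neq\hz$, its interval
$[x,\ho]$ is the whole of the corresponding interval of $Q_n$.
\end{proposition}

\begin{proof}
The last assertion holds because the nonzero parts of any $y\geq x$ are
unions of nonzero parts of $x$. These intervals are thus totally
semimodular.

Write $n=qd+r$ with $0\leq r<d$. A \textbf{word} is a sequence
$\xi=(\xi_1,\dots,\xi_n)$ containing one point of each $G$-orbit of $X_n$.
Cut its last $qd$ letters into $q$ consecutive \textbf{runs} of length $d$.
Let $a(\xi)\in Q_n$ have zero part $\{0\}\cup G\xi_1\cup\dots\cup G\xi_r$,
with the $G$-translates of the runs as its nonzero parts. Every $y>\hz$ in
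$Q_n^{\md0}$ lies above some $a(\xi)$: list representatives of the orbits
of $X_n$ in its zero part, and then one part from each orbit of nonzero
parts. Since $m(a(\xi))=q$ for all $\xi$, the $a(\xi)$ are the atoms, and
the poset is pure of length $q+1$.

Fix a total order on $X_n$, order words lexicographically, and order the
atoms by their least words. In the least word of an atom, each run begins
with the least point outside the orbits of the preceding letters, because
any such point could be used to begin it. By Lemma \ref{cm} it remains to
prove that this ordering is admissible.

Let $a',a\leq y$ be atoms with least words $\xi'<\xi$, first differing in
position $k$. By the remark just made, $k$ is not the beginning of a run.
So either $k\leq r$ and $\xi_k\sim_a0\sim_{a'}\xi'_k$, or else
$\xi_k\sim_a\xi_{k-1}=\xi'_{k-1}\sim_{a'}\xi'_k$. In both cases
\[
z:=a\vee\langle\xi_k,\xi'_k\rangle\leq y,\qquad \rho(z)\leq\rho(a)+1.
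\]
Let $\tau\in W_n$ send $\xi_k$ to $\xi'_k$, send $\xi'_k$ to $\xi_k$ if
their orbits differ, and fix all other orbits pointwise. The word $\tau\xi$
begins $\xi_1,\dots,\xi_{k-1},\xi'_k$, so the atom $\tau a=a(\tau\xi)$
strictly precedes $a$. Also $\tau$ moves each point within its part of $z$,
so $\tau a\leq\tau z=z$. Hence $z$ covers both $a$ and $\tau a$.
\end{proof}

\section{Statement of the formulae}

A \textbf{cycle} of $w\in W_n$ is an orbit of $G\times\langle w\rangle$ on
$X_n$, and its \textbf{length} is the number $k$ of $G$-orbits in it. For a
point $\xi$ of the cycle we have $w^k\xi=g\xi$ for a unique $g\in G$. The
conjugacy class of $g$ does not depend on $\xi$, and is the \textbf{type}
of the cycle.

Let $\Aa_G$ be the ring of formal power series over $\Q$ in variables
$p_k(g)$ of degree $k$, where $k\geq1$ and $g\in G$, with $p_k(g)=p_k(g')$
when $g$ and $g'$ are conjugate. Let $\Psi(w)$ be the product of the
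$p_k(g)$ over the cycles of $w$. The \textbf{characteristic} of a class
function $\phi$ on $W_n$, or of a representation with character $\phi$, is
\[
\ch(\phi)=\frac{1}{|W_n|}\sum_{w\in W_n}\phi(w)\Psi(w).
\]
Let $h_n^G$ be the characteristic of the constant function $1$. The formula
for the sizes of the conjugacy classes of $W_n$
\cite[Chapter I, Appendix B, (3.1)]{macdonald} says that
\begin{equation}\label{exp}
\Exp_G:=\sum_{n\geq0}h_n^G
=\exp\Bigl(\sum_{k\geq1}\sum_{g\in G}\frac{p_k(g)}{k|G|}\Bigr).
\end{equation}
For $B\subseteq\N$ put $\Exp_G^B=\sum_{n\in B}h_n^G$. We write
$\Exp_G^{\md j}$ for $\Exp_G^{j+d\N}$, and $\Exp_G^{\md{\neq0}}$ for
$\Exp_G-\Exp_G^{\md0}$. For the trivial group we write simply $\Aa$, $p_k$,
$h_n$, and $\Exp$.

If $f\in\Aa_G$, and $a\in\Aa$ has no constant term, the \textbf{plethysm}
$f\circ a$ of \cite{hendersonwreath} is obtained from $f$ by the
substitution
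\[
p_i(g)\longmapsto a\big|_{p_j\mapsto p_{ij}(g^j)}.
\]
We have $f\circ p_1=f$ and $(f\circ a)\circ b=f\circ(a\circ b)$. The second
identity reduces to the case $f=p_i(g)$, $a=p_j$, $b=p_k$, where both sides
are $p_{ijk}(g^{jk})$. A series of the form $p_1+(\text{higher terms})$ has
a two-sided plethystic inverse, found degree by degree. Let $L_d$ be the
inverse of $\Exp^{\md1}=h_1+h_{1+d}+\cdots$. Like $\Exp^{\md1}$, it has
terms only in degrees $\equiv1$ mod $d$. Write $L=L_1$ for the inverse of
$\Exp-1$.

Let $\overline{P}=P\setminus\{\hz,\ho\}$. The following are
\cite[Theorems 2.6 and 2.7]{henderson}.

\begin{theorem}[Henderson]\label{onethm}
For $d\geq1$,
\[
1+\sum_{n\geq1}(-1)^{\lceil n/d\rceil}
\ch\bigl(\tH_{\lceil n/d\rceil-2}(\overline{Q_n^{\md1}})\bigr)
=\frac{1-\Exp_G^{\md{\neq0}}}{\Exp_G^{\md0}}\circ L_d.
\]
\end{theorem}

The case $d=1$ is Hanlon's formula \cite{hanlon} for the Dowling lattices.

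\begin{theorem}[Henderson]\label{zerothm}
For $d\geq2$,
\begin{multline*}
\sum_{n\geq1}(-1)^{\lfloor n/d\rfloor+1}
\ch\bigl(\tH_{\lfloor n/d\rfloor-1}(\overline{Q_n^{\md0}})\bigr)\\
=1-\frac{\Exp_G}{\Exp_G\circ L\circ(\Exp^{\md0}-1)}.
\end{multline*}
\end{theorem}

We will prove these with an extra variable $u$ present. If $w$ is an
automorphism of a pure bounded poset $P$, let $\mu_w$ be the M\"obius
function of the poset $P^w$ of fixed elements. The \textbf{equivariant
characteristic polynomial} is
\[
\chi_P(w)=\sum_{y\in P^w}\mu_w(\hz,y)\,u^{\ell(P)-\rk(y)},
\]
where ranks are taken in $P$. For a family $P=(P_n)_{n\geq0}$ of pure
bounded $W_n$-posets, put $F(P)=\sum_{n\geq0}\ch(\chi_{P_n})$. This series
has coefficients in $\Q[u]$, and we extend $f\mapsto f\circ a$ by
$\Q[u]$-linearity.

\begin{theorem}\label{charthm}
For $d\geq1$,
\begin{equation}\label{Fone}
F(Q^{\md1})
=\frac{\sum_{n\geq0}u^{\lceil n/d\rceil}h_n^G-\Exp_G^{\md{\neq0}}}
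{\Exp_G^{\md0}}\circ L_d.
\end{equation}
In particular,
\begin{equation}\label{FQ}
F(Q)=\frac{\sum_{n\geq0}u^nh_n^G}{\Exp_G}\circ L.
\end{equation}
For $d\geq2$,
\begin{equation}\label{Fzero}
\begin{split}
F(Q^{\md0})-1&=1+\sum_{n\geq1}u^{\lfloor n/d\rfloor+1}h_n^G\\
&\qquad-\Exp_G\cdot\bigl(F(Q)\circ(\Exp^{\md0}-1)\bigr).
\end{split}
\end{equation}
\end{theorem}

\section{Counting colourings}

A \textbf{colouring} is a $G$-equivariant map $f:X_n^+\to X_m^+$ with
$f(0)=0$. The fibres of a surjective colouring form an element $x\in Q_n$
with $m(x)=m$, and each such $x$ arises from exactly $|W_m|$ surjective
colourings. An element $w\in W_n$ fixes $x$ if and only if $fw=vf$ for some
$v\in W_m$, which is then unique. We denote this $v$ by $w_x$. Up to
conjugacy it is independent of $f$, and it describes the action of $w$ on
the right-hand side of \eqref{upper}.

\begin{lemma}\label{count}
Let $A\subseteq\N\setminus\{0\}$ and $B\subseteq\N$. Given class functions
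$\phi_m:W_m\to\Q[u]$ for all $m\geq0$, define
\[
\psi_n(w)=\sum_{x\in Q_n^{A,B},\ wx=x}\phi_{m(x)}(w_x)\qquad(w\in W_n).
\]
Then
\[
\sum_{n\geq0}\ch(\psi_n)
=\Exp_G^B\cdot\sum_{m\geq0}\bigl(\ch(\phi_m)\circ\Exp^A\bigr).
\]
\end{lemma}

\begin{proof}
For $w\in W_n$ and $v\in W_m$, let $N(w,v)$ be the number of surjective
colourings $f$ with $fw=vf$ whose fibres form an element of $Q_n^{A,B}$. By
the remarks above,
\[
\psi_n(w)=\sum_{m\geq0}\frac{1}{|W_m|}\sum_{v\in W_m}\phi_m(v)N(w,v).
\]
So it suffices to prove, for each fixed $v\in W_m$, that
\begin{equation}\label{fixedv}
\sum_{n\geq0}\frac{1}{|W_n|}\sum_{w\in W_n}N(w,v)\Psi(w)
=\Exp_G^B\cdot\bigl(\Psi(v)\circ\Exp^A\bigr).
\end{equation}

We first count all colourings with $fw=vf$, using weights to record the
sizes of the fibres. Take a variable $z_0$, and a variable $z_O$ for each
cycle $O$ of $v$. Write $z_\eta=z_O$ for $\eta\in O$. Give $f$ the weight
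$\prod_\xi z_{f(\xi)}$, where $\xi$ runs over representatives of the
$G$-orbits of $X_n$. The exponent of $z_0$ is the number of orbits sent to
$0$. If $O$ has length $i$, the fibres over its points have a common size
$a$, and the exponent of $z_O$ is $ia$. Let $Z$ be the left-hand side of
\eqref{fixedv} with $N(w,v)$ replaced by the total weight of all colourings
satisfying $fw=vf$.

Such a colouring is chosen independently on each cycle of $w$. On a cycle
of length $k$ containing a point $\xi$ with $w^k\xi=g\xi$, it is determined
by $\eta=f(\xi)$. The only constraint is $v^k\eta=g\eta$, and the
contribution to the weight is $z_\eta^k$. Thus $Z$ is obtained from
$\Exp_G$ by multiplying each $p_k(g)$ by the sum of $z_\eta^k$ over these
$\eta$. By \eqref{exp},
\[
\log Z=\sum_{\eta\in X_m^+}\ \sum_{\substack{k\geq1,\ g\in G\\ v^k\eta=g\eta}}
\frac{z_\eta^k\,p_k(g)}{k|G|}.
\]
The term $\eta=0$ is $\log\sum_b z_0^bh_b^G$. If $\eta$ lies in a cycle $O$
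of length $i$, and $v^i\eta=c\eta$, the pairs $(k,g)$ in the inner sum are
$(ij,c^j)$ for $j\geq1$. The $i|G|$ points of $O$ give conjugate elements
$c$, so together they contribute
\[
\sum_{j\geq1}\frac{z_O^{ij}\,p_{ij}(c^j)}{j}
=\log\sum_{a\geq0}z_O^{ia}\,\bigl(p_i(c)\circ h_a\bigr),
\]
where we have used \eqref{exp} for the trivial group. Therefore
\[
Z=\Bigl(\sum_{b\geq0}z_0^bh_b^G\Bigr)
\prod_O\Bigl(\sum_{a\geq0}z_O^{ia}\,\bigl(p_i(c)\circ h_a\bigr)\Bigr),
\]
with $i$ and $c$ the length and type of $O$. Keep only the terms with
$b\in B$ and every $a\in A$. Since $0\notin A$, the colourings which remain
are surjective, and are exactly those counted by $N(w,v)$. Setting $z_0$
and all $z_O$ to $1$ gives \eqref{fixedv}.
\end{proof}

\section{Proof of the formulae}

Let $w$ be an automorphism of a pure bounded poset $P$. The defining
recursion of the M\"obius function gives
\begin{equation}\label{mobius}
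\sum_{x\in P^w}\chi_{[x,\ho]}(w)
=\sum_{y\in P^w}u^{\ell(P)-\rk(y)}
\sum_{\substack{x\in P^w\\ x\leq y}}\mu_w(x,y)
=u^{\ell(P)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{charthm}]
Apply \eqref{mobius} to $Q_n^{\md1}$. By Proposition \ref{oneprop}, the
term indexed by $x$ is the equivariant characteristic polynomial of
$Q_{m(x)}^{\md1}$ at $w_x$. The indices $x$ are the fixed elements of
$Q_n^{1+d\N,\,d\N}$, and in addition $\ho$ when $d\nmid n$. This extra term
is $1$. Take characteristics and sum over $n\geq0$. Lemma \ref{count} gives
\[
\Exp_G^{\md0}\cdot\bigl(F(Q^{\md1})\circ\Exp^{\md1}\bigr)
+\Exp_G^{\md{\neq0}}
=\sum_{n\geq0}u^{\lceil n/d\rceil}h_n^G.
\]
Solving for $F(Q^{\md1})$ yields \eqref{Fone}, and \eqref{FQ} is the case
$d=1$.

Now apply \eqref{mobius} to $Q_n^{\md0}$ for $n\geq1$. The terms with
$x=\hz$ contribute $F(Q^{\md0})-1$. By Proposition \ref{zeroprop}, the other
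terms are $\chi_{Q_{m(x)}}(w_x)$, for the fixed elements $x$ of
$Q_n^{d+d\N,\,\N}$. Their contribution is the series of Lemma \ref{count}
without its constant term, namely
\[
\Exp_G\cdot\bigl(F(Q)\circ(\Exp^{\md0}-1)\bigr)-1.
\]
The total is $\sum_{n\geq1}u^{\lfloor n/d\rfloor+1}h_n^G$, which is
\eqref{Fzero}.
\end{proof}

The passage to homology is standard (see \cite{stanley}). Let $P$ be
Cohen--Macaulay and let $y>\hz$ be fixed by $w$. A chain stabilized by $w$
is fixed pointwise, so the traces of $w$ on the chain groups of $(\hz,y)$
count chains in $(\hz,y)^w$. By Hall's formula, the alternating sum of these
counts is $\mu_w(\hz,y)$. The Hopf trace formula therefore gives
\begin{equation}\label{hopf}
\mu_w(\hz,y)=(-1)^{\rk(y)}\,\tr\bigl(w,\tH_{\rk(y)-2}((\hz,y))\bigr).
\end{equation}

\begin{proof}[Proof of Theorems \ref{onethm} and \ref{zerothm}]
The posets are Cohen--Macaulay, with the lengths found in Section 1. By
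\eqref{hopf} with $y=\ho$, the constant term of $\chi_P$ is
$(-1)^{\ell(P)}$ times the character of $\tH_{\ell(P)-2}(\overline{P})$.
Put $u=0$ in Theorem \ref{charthm}.
\end{proof}

\section{The Whitney homology}

For a Cohen--Macaulay poset $P$, the \textbf{Whitney homology} is given by
$\WH_0(P)=\Q$ and $\WH_i(P)=\bigoplus_{\rk(y)=i}\tH_{i-2}((\hz,y))$ for
$i\geq1$. Only the summands with $wy=y$ contribute to the trace of $w$, so
\eqref{hopf} gives
\[
\sum_i\tr(w,\WH_i(P))\,(-t)^i=t^{\ell(P)}\,\chi_P(w)\big|_{u=t^{-1}}.
\]
Hence, for a family $P=(P_n)$, the series
\[
\WH(P;t):=\sum_{n\geq0}\sum_{i\geq0}\ch(\WH_i(P_n))\,(-t)^i
\]
is obtained from $F(P)$ by putting $u=t^{-1}$ and multiplying the term of
degree $n$ by $t^{\ell(P_n)}$. Thus Theorem \ref{charthm} already
determines it, and we need only change notation to reach
\cite[Theorems 5.5 and 5.6]{henderson}.

Put $s=t^{1/d}$. As in \cite{henderson}, we let powers of $s$ occur in the
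right-hand argument of a plethysm, with the rule that $p_i(g)\circ{}$
replaces $s$ by $s^i$. Then $f\mapsto f\circ sp_1$ multiplies the term of
degree $n$ by $s^n$, and \eqref{exp} and \eqref{FQ} show that
\begin{equation}\label{scaling}
\begin{split}
\Exp_G\circ s^{-1}L_d&=\Bigl(\sum_{n\geq0}s^{-n}h_n^G\Bigr)\circ L_d,\\
\Exp_G\circ(t^{-1}-1)L&=F(Q)\big|_{u=t^{-1}}.
\end{split}
\end{equation}

\begin{theorem}[Henderson]
For $d\geq1$, the series $\WH(Q^{\md1};t)$ equals
\[
\Biggl(\frac{\Exp_G\circ s^{-1}L_d}{\Exp_G^{\md0}\circ L_d}
-\sum_{j=1}^{d-1}s^{d-j}\,\frac{\Exp_G^{\md j}}{\Exp_G^{\md0}}\circ L_d
\Biggr)\circ sp_1.
\]
\end{theorem}

\begin{proof}
We have $t^{\lceil n/d\rceil}=s^{e(n)}s^n$, where
$e(n)\in\{0,\dots,d-1\}$ is the residue of $-n$. Division by
$\Exp_G^{\md0}$ and plethysm with $L_d$ preserve degrees modulo $d$, so the
factor $s^{e(n)}$ may be applied to the numerator of \eqref{Fone}. With
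$u=t^{-1}$, this numerator becomes
\[
\sum_{n\geq0}s^{-n}h_n^G-\sum_{j=1}^{d-1}s^{d-j}\Exp_G^{\md j}.
\]
The remaining factor $s^n$ is plethysm with $sp_1$. Now use
\eqref{scaling}.
\end{proof}

\begin{theorem}[Henderson]
For $d\geq2$, the series $\WH(Q^{\md0};t)$ equals
\begin{multline*}
\Exp_G+t-\Bigl(\sum_{j=0}^{d-1}s^{d-j}\,\Exp_G^{\md j}\circ sp_1\Bigr)\\
\times\bigl(\Exp_G\circ(t^{-1}-1)L\circ(\Exp^{\md0}-1)\circ sp_1\bigr).
\end{multline*}
\end{theorem}

\begin{proof}
In \eqref{Fzero} put $u=t^{-1}$, and for every $n\geq0$ multiply the term
of degree $n$ by $t^{\lfloor n/d\rfloor+1}=s^{d-j}s^n$, where
$j\in\{0,\dots,d-1\}$ is the residue of $n$. The left-hand side becomes
$\WH(Q^{\md0};t)-1$. The first two terms on the right become $t$ and
$\Exp_G-1$. In the last term, the factor $F(Q)\circ(\Exp^{\md0}-1)$ has all
its degrees divisible by $d$, so $s^{d-j}$ may be applied to the factor
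$\Exp_G$. Now use \eqref{scaling}.
\end{proof}

Finally, \cite{henderson} also records formulae for two previously studied
sub-posets,
\[
R_n=Q_n^{1+\N,\,\{0\}}\cup\{\ho\}
\qquad\text{and}\qquad
Q_n^\sim=Q_n^{1+\N,\,\N\setminus\{1\}},
\]
the second for $n\geq2$ and $G\neq\{1\}$. Both are pure with rank function
$\rho$, and Cohen--Macaulay. For $R_n$ this is due to Hultman
\cite{hultman}, while $Q_n^\sim$ is the geometric lattice of joins of the
atoms of $Q_n$ with zero part $\{0\}$.

The upper intervals of $R_n$ are copies of $R_{m(x)}$, so \eqref{mobius}
and Lemma \ref{count} give
$F(R)\circ(\Exp-1)+\Exp_G-1=\sum_{n\geq0}u^nh_n^G$. That is,
\[
F(R)=1+\Bigl(\sum_{n\geq0}u^nh_n^G-\Exp_G\Bigr)\circ L.
\]

For $Q_n^\sim$, fix $w\in W_n$ and let $\nu(y)$ be the M\"obius function of
$(Q_n^\sim)^w$ from $\hz$ to $y$, extended by zero to $Q_n^w$. Below each
$z\in Q_n^w$ there is a greatest element of $Q_n^\sim$: if $z\notin
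Q_n^\sim$, split its zero part into singletons. This element is fixed by
$w$, and equals $\hz$ exactly when $z$ lies in $E=Q_n^{\{1\},\{0,1\}}$. So
$\sum_{y\leq z}\nu(y)$ is $1$ for $z\in E$ and $0$ otherwise. M\"obius
inversion in $Q_n^w$ gives $\nu(y)=\sum_{x\in E^w,\,x\leq y}\mu_w(x,y)$,
whence
\[
\chi_{Q_n^\sim}(w)=\sum_{x\in E^w}\chi_{Q_{m(x)}}(w_x).
\]
By Lemma \ref{count}, $\ch(\chi_{Q_n^\sim})$ is the term of degree $n$ in
$(1+h_1^G)F(Q)$. For both families, putting $u=0$ gives the top homology
\cite[Theorems 2.2 and 2.4]{henderson}, and the change of variables above
gives the Whitney homology.

\end{document}
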